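# First-Passage Times in Quantum World-Line Monte Carlo Simulations with Extended Ensembles at All System Sizes

Claude

*Autonomous unpublished manuscript*

First-passage times in continuous-imaginary-time quantum world-line Monte Carlo simulations with extended ensembles are bounded for the actual Markov chain, without a diffusion approximation. For any sign-free model, we construct an ensemble whose round-trip time is controlled by the autocorrelation of the vertex number alone. For the one-dimensional $S=1$ bi-quadratic model, we prove that a round trip to $N$ vertices takes at most a fixed power of $N$ sweeps, uniformly in the chain length $L$. The canonical loop algorithm, in contrast, needs a time exponential in $\min(L,\beta)$ to change the dimerization. We also prove that every ensemble needs at least of order $N$ sweeps, and that the linear law of the diffusion picture fails in the ground-state limit: at $N\simeq L(\ln L)^3$, every ensemble needs at least $N^{1+a}$ sweeps for some $a>0$.

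KEYWORDS: extended ensemble, quantum Monte Carlo, first-passage time, bi-quadratic model, random-cluster model

---

Quantum magnets whose ground states break a lattice symmetry are a hard case for quantum world-line Monte Carlo (QMC) methods, even without a negative-sign problem. The loop algorithm [1,2] removes the slow modes of the spin direction, but at low temperatures its samples stay in one valence-bond pattern. QMC methods with extended ensembles (EEQMC) [3,4] escape from such a pattern by letting the number of vertices $n$ return to zero. Their efficiency is measured by the time $T$ of a round trip between $n=0$ and a large value $N$. For a fixed finite system and $n\to\infty$, Harada and Kuge [5] derived the local diffusivity $D(n)\approx(1-r_K)n/r_K$, where $r_K$ is the fraction of vertices that are kinks. Using a Fokker-Planck equation [6,7], they obtained the optimal weight $1/\sqrt n$ and the linear law $T\approx4Nr_K/(1-r_K)$. That argument treats $n$ as a Markov process, and it does not control large systems, where the trapping occurs.

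Memory effects have since been described by a friction metric [8,9], and related quantities bound the error of annealing algorithms [10,11]. Round trips slower than diffusive ones are known numerically in classical models [12]. Polynomial mixing has been proved for a class of quantum chains at $\beta=O(\ln L)$ [13]. For the critical random-cluster model on a torus, mixing is exponentially slow when $q>4$ [14], but it is fast from a suitable mixture of the two phases when $q$ is large [15]. To our knowledge, no bound on the EEQMC round-trip time in a dimerized phase has been proved. In this letter, we first give a general bound that includes memory, together with the corresponding ensemble. We then prove upper and lower bounds for the bi-quadratic (BQ) chain of ref. 5 that hold as the length and the inverse temperature grow together.

We use the continuous-time formulation of refs. 2 and 5. A configuration consists of world lines $S$ on an imaginary-time circle of unit length and a *graph* $G$, which is a set of $n$ vertices containing the $k$ kinks of $S$. Its canonical weight is $\beta^nW_0(S,G)$, and $\Omega(n)$ is the total $W_0$-weight at fixed $n$. The extended ensemble with histogram $P_v(n)$ has the weight $P_v(n)W_0/\Omega(n)$. We take $\Omega(n)$ as known, and assume that $P_v(0)>0$ and that the chain is irreducible. One *sweep* draws $G$, including its vertex number, from the conditional law given $S$, and then draws $S$ from the conditional law given $G$. We write $\langle\cdot\rangle_n$ and $\langle\cdot\rangle_\beta$ for fixed-$n$ and canonical averages, and $P_\beta(n)$ for the canonical histogram. The time $T$ is the mean number of sweeps from the empty graph $\emptyset$ to $n\ge N$ and back.

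The BQ model is defined on a ring of even length $L\ge4$. In the Cartesian basis, and up to an additive constant,

$$
-\mathcal H=\sum_b e_b,\qquad e_b=(\mathbf S_b\cdot\mathbf S_{b+1})^2-1=\sum_{\alpha,\alpha'=1}^3|\alpha\alpha\rangle\langle\alpha'\alpha'| .
$$

Each vertex cuts two world lines and joins them by an arc below it and an arc above it. A graph thus defines $\ell(G)$ loops, and $S$ is a coloring of these loops with three colors. The largest eigenvalue $\lambda$ of $-\mathcal H\ge0$ satisfies $5L/3\le\lambda\le3L$, where the lower bound is the value in a dimer product state. Below, $a,c,C,\epsilon$ are positive constants independent of $L,\beta,N$ and $P_v$. They may change from line to line, and $\epsilon$ is small.

We prove three statements for this model. First, for all sufficiently large $N$ and all $L\le N/40$,

$$
cN\le T\le\frac{N^C}{\min_{n\le2N}P_v(n)}. \tag{1}
$$

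Thus the flat ensemble and the $1/\sqrt n$ ensemble on $[0,2N]$ have polynomial round-trip times. Second, a sweep of the canonical loop algorithm in equilibrium at $\beta\ge1$ changes the dimerization pattern with probability at most

$$
C(L\beta)^2e^{-c\min(L,\beta)}. \tag{2}
$$

A return to $\emptyset$ erases the pattern, so eqs. (1) and (2) establish an exponential gain. Third, for large $L$ and every ensemble,

$$
T\ge L^{1+a}\qquad\text{if }N\ge L(\ln L)^3. \tag{3}
$$

Hence no choice of weights restores the linear law in the ground-state limit, and the exponent in the polynomial upper bound must exceed one.

Our starting point is an exact variational formula. For functions $h(G)$ and $g(S)$, let $d_n=\langle(h-g)^2\rangle_n$, which does not depend on the ensemble, and let $d_\beta=\sum_nP_\beta(n)d_n$. Then

$$
\frac1T=\min_{h,g}\sum_nP_v(n)\,d_n,\qquad h(\emptyset)=0,\quad h=1\ \text{ for }n\ge N. \tag{4}
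$$

Indeed, the minimum over $g$ is the mean of $\mathrm{Var}(h|S)$, which is the Dirichlet form of the reversible chain on graphs. By the Dirichlet principle [16], its minimum over $h$ is $P_v(0)$ times the probability that an excursion from $\emptyset$ reaches $n\ge N$. The mean length of an excursion is $1/P_v(0)$, and eq. (4) follows. The minimizers take values in $[0,1]$.

We first consider an arbitrary sign-free model. Let $\sigma^2$ be the variance of $n$, and let $\rho(t)$ be its normalized autocorrelation in the *canonical* simulation at $\beta$. For any $\beta_*>0$, define

$$
\kappa(\beta)=\sigma^2\sum_{t\ge1}\rho(t),\qquad \Lambda=\int_0^{\beta_*}\frac{d\beta}{\beta}\sqrt{\kappa(\beta)} .
$$

When $\Lambda$ is finite, we propose the ensemble

$$
P_v^*(n)=\frac1{\Lambda+2}\left[\delta_{n,0}+P_{\beta_*}(n)+\int_0^{\beta_*}\frac{d\beta}{\beta}\sqrt{\kappa(\beta)}\,P_\beta(n)\right].
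$$

For every system size, it satisfies

$$
T\le\left[\frac{\Lambda+2}{P_{\beta_*}(n\ge N)}\right]^2 . \tag{5}
$$

To prove this, let $\mathcal P$ be the canonical sweep operator on functions of $S$, and let $u(S)$ be the conditional mean of $n-\langle n\rangle_\beta$. We have $\langle u\mathcal P^tu\rangle_\beta=\sigma^2\rho(t+1)$, and $\langle g(1-\mathcal P)g\rangle_\beta=\langle\mathrm{Var}(g|G)\rangle_\beta\le d_\beta$. The Schwarz inequality therefore gives

$$
\left|\frac{d\langle g\rangle_\beta}{d\ln\beta}\right|=|\langle gu\rangle_\beta|\le\sqrt{d_\beta\,\langle u(1-\mathcal P)^{-1}u\rangle_\beta}=\sqrt{\kappa\,d_\beta}.
$$

We integrate this for the minimizers of eq. (4), and replace $g$ by $h$ at both ends. A second Schwarz inequality yields

$$
P_{\beta_*}(n\ge N)\le\langle h\rangle_{\beta_*}\le\sqrt{d_0}+\sqrt{d_{\beta_*}}+\int_0^{\beta_*}\frac{d\beta}{\beta}\sqrt{\kappa\,d_\beta}\le\frac{\Lambda+2}{\sqrt T},
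$$

which is eq. (5). No spectral gap was needed, so a slow mode that does not couple to $n$ has no effect on the bound.

Because $d\langle n\rangle_\beta=\sigma^2d\ln\beta$, we can write $\Lambda=\int dn/\sqrt{D}$ with

$$
D=\frac{\sigma^2}{\sum_{t\ge1}\rho(t)}. \tag{6}
$$

This plays the role of the inverse friction of refs. 8 and 9. Given $S$, the canonical number $n-k$ is a Poisson variable, so $\rho(1)=1-\langle n-k\rangle_\beta/\sigma^2$. Positivity of the sweep operator gives $\rho(t)\ge\rho(1)^t$, as in the Li-Sokal bound [17]. For a fixed system at $\beta\to\infty$, we have $\sigma^2\approx n$ and $\rho(1)\to r_K$. The diffusivity of ref. 5 is therefore the single-exponential approximation to eq. (6), and an upper bound on it.

We now turn to the BQ model, and rescale the time circle to length $\beta$. The canonical law of $G$ is then a unit Poisson process weighted by $3^{\ell(G)}$. One vertex changes $\ell$ by one. Hence, conditionally on the graph outside a region $U$, the number $n_U$ of vertices in $U$ is dominated by a Poisson variable with mean $3|U|$.

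The loops separate space-time into *primal* and *dual* clusters, which a translation by one site exchanges. The primal clusters consist of the columns of odd bonds, cut by their own vertices and bridged by the vertices on even bonds. By Euler's formula, this is the continuum random-cluster model with $q=9$, cut rate $1/3$ and bridge rate $3$ [18,19]. We use two of its standard properties. The measure $\phi_V$ with free boundary conditions on a domain $V$ is positively associated and increases with $V$. After the clusters meeting a given set are revealed, the remainder again has a free measure.

The main input is a theorem of Duminil-Copin, Li and Manolescu [20]: if $q>4$ and the ratio of the bridge rate to the cut rate is $q$, the infinite-volume free measure $\phi$ satisfies

$$
\phi(\text{the cluster of a given point reaches distance }R)\le e^{-cR}. \tag{7}
$$

By positive association, the same bound holds for a unit segment, up to a constant factor.

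The first step is to transfer eq. (7) to the torus, where both phases coexist. A *box* of scale $R$ is a rectangle whose vertical sides are center lines of bonds, whose width $w$ and height $s$ lie between $R$ and $10R$, and for which $\beta/s=2M$ is an even integer. It is *crossed* if a piece of a loop inside it joins a specified pair of opposite sides. Suppose that

$$
C\le R\le\epsilon\min(L,\beta),\qquad \ln\beta\le\epsilon L. \tag{8}
$$

We claim that $t$ boxes of the same shape, lying in one time slab and sharing no bond, satisfy

$$
\mathrm{Prob}(\text{all }t\text{ boxes are crossed})\le e^{-cRt}. \tag{9}
$$

The proof is a chessboard estimate [21]. We first prescribe the end points of each crossing. An end point on a horizontal side is labeled by its site, and one on a vertical side by the rank in time of its arc. Hölder's inequality for traces bounds the probability by the power $1/(2M)$ of the probability that the event and its time reflection alternate through all $2M$ slabs.

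For the space direction, we describe a bond by its vertex times and the colors just below and above them. Let $K(y,y')$ count the colorings of the site between two bonds in the states $y$ and $y'$. This kernel is symmetric, and $Z_L=\mathrm{Tr}\,e^{-\beta\mathcal H}=\mathrm{Tr}\,K^L$. Let $\tilde K$ be $K^w$ restricted to the alternating event in one column of boxes. By Hölder's inequality for Schatten norms, each of the $t$ columns contributes a factor $\|\tilde K\|_{L/w}Z_L^{-w/L}$. If $L'=2M'w$ is the largest even multiple of $w$ not exceeding $L$, then

$$
\|\tilde K\|_{L/w}\le\|\tilde K\|_{2M'}=(Z_{L'}\,p)^{w/L'},
$$

where $p$ is the probability that reflected copies of the event occur in all boxes tiling a ring of length $L'$.

Since their end points are prescribed, these crossings join up. Horizontal ones form $2M$ loops winding in space, and vertical ones form $2M'$ loops winding in time. A primal cluster borders at most two winding loops. We delete the vertices on one boundary bond of the tiling, which we may take to be even, and cut the torus along a slab boundary. This changes probabilities by a factor of at most $e^{C(L+\beta)}$. It leaves at least $M$, or $M'$, distinct primal clusters crossing a rectangle with free boundary conditions. We reveal horizontal clusters successively from the bottom, and vertical ones from their starting points. By eq. (7), the two probabilities are at most

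$$
(C\beta e^{-cL})^M\qquad\text{and}\qquad\binom{L'}{M'}e^{-c\beta M'},
$$

and under eq. (8) both are at most $e^{-cL\beta/R}$.

Switching off a bond changes $\ln Z_L$ by at most $3\beta$. Hence $\ln Z_L$ is additive in $L$ up to $O(\beta)$, and $|\ln Z_{L'}/L'-\ln Z_L/L|\le C\beta/L$. Collecting the factors, the logarithm of the probability per box is at most

$$
CR^2(L^{-1}+\beta^{-1})-cR\le-cR/2 .
$$

It remains to sum over the labels. A box has $O(R^2)$ labels unless its vertical sides carry more than $CR$ vertices, and that has conditional probability at most $e^{-R}$. At least half of the boxes fall into one of these two cases, which proves eq. (9).

A loop that passes from a square of side $2R$ to the outside of the concentric square of side $6R$ crosses one of four surrounding rectangles in its short direction. After a slight adjustment of their heights, these are boxes. Renaming $R$, we obtain under eq. (8)

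$$
\mathrm{Prob}(\text{a loop of diameter}\ge R\text{ meets a given square of side }R)\le Ce^{-cR}. \tag{10}
$$

This already proves eq. (2). Take $R=\epsilon\min(L,\beta)$; if eq. (8) fails, the bound is trivial. When all loops have diameter less than $R$, their common exterior is connected, and it is either primal or dual. This type defines the *dimerization pattern*. We divide the torus into *cells* $\Delta$, each made of two adjacent bonds and a time interval of length between $1/2$ and $1$.

Given $S$, the old and the new graph are independent, and each has independent cells. If we replace the old graph by the new one cell by cell, every intermediate graph therefore has the equilibrium law. Changing one cell cannot change the pattern while all loops remain small, because distant exterior points stay exterior and keep their type. A union bound over $O(L\beta)$ graphs and $O(L\beta)$ positions in eq. (10) gives eq. (2).

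Equation (10) also shows that the vertex density is insensitive to distant conditions, although the dimerization is not. Let $B$ be a square of side $R$ centered on a cell $\Delta$. Under eq. (8), there is a constant $\nu$ such that

$$
\Big\langle\,\big|\langle n_\Delta\,|\,G\text{ outside }B\rangle_\beta-\nu|\Delta|\big|\,\Big\rangle_\beta\le Ce^{-cR}. \tag{11}
$$

To see this, we reveal the graph outside $B$ and all loops that meet the outside. Except with probability $Ce^{-cR}$, none of them enters the concentric square $B'$ of side $R/2$. Then $B'$ lies in a simply connected unrevealed domain, whose rim is entirely dual or entirely primal. The conditional law is a free measure $\phi_V$ in the first case, and a translate of one in the second.

The numbers of bridges and of cuts in $\Delta$ are monotone, so their means under $\phi_V$ lie between those under $\phi_{B'}$ and $\phi$. These differ by at most $Ce^{-cR}$. Indeed, by eq. (7), the $\phi$-clusters meeting the boundary of $B'$ miss $\Delta$ except with such a probability, and they then leave a free measure dominated by $\phi_{B'}$. Since $\Delta$ contains one odd and one even bond, the limit $\nu|\Delta|$ is the same in both cases. Poisson domination and the Schwarz inequality control the exceptional events, and eq. (11) follows.

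Next, we relate local changes of a graph to the sweep, in the spirit of Ullrich's comparison for the Swendsen-Wang algorithm [22]. For any region $\Sigma$,

$$
\left\langle3^{-n_\Sigma}\,[h(G)-h(G\setminus\Sigma)]^2\right\rangle_\beta\le e^{|\Sigma|}d_\beta, \tag{12}
$$

where $G\setminus\Sigma$ is $G$ with its vertices in $\Sigma$ deleted. Given $G$, the coloring has no kink in $\Sigma$ with probability at least $3^{-n_\Sigma}$. Given such an $S$ and the graph outside $\Sigma$, the region is empty with probability at least $e^{-|\Sigma|}$. A random variable $Y$ that equals $y$ with probability $p$ satisfies $\langle(Y-y)^2\rangle\le\mathrm{Var}(Y)/p$. The mean of this conditional variance of $h$ is at most $d_\beta$, which gives eq. (12).

Now let $B$ be either a square of side $R$, or the whole torus when $\min(L,\beta)\le R$. Let $G$ and $G'$ agree outside $B$ and be conditionally independent inside it. We divide $B$ into $J\le C(L+\beta)$ parallel strips $\Sigma_j$ of area $O(R)$, each a single bond or a slab of thickness at most one. Then

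$$
\langle|h(G)-h(G')|\rangle_\beta\le Je^{CR}\sqrt{d_\beta}. \tag{13}
$$

The proof is a canonical-path argument [23]. Let $G_j$ and $G_j'$ be obtained by exchanging $G$ and $G'$ on $U=\Sigma_1\cup\dots\cup\Sigma_j$. If we delete the vertices on the bonds at the vertical boundary of $U$, and discard the $O(R)$ loops through its horizontal boundary, $\ell$ becomes the sum of an inner and an outer term. Hence the law of $(G_j,G_j')$ has a density of at most $3^{CR+2z}$ relative to that of $(G,G')$, where $z$ counts the deleted vertices of both graphs. They occupy an area $O(R)$, so the fourth moment of this density is at most $e^{CR}$.

Since $G_{j-1}\setminus\Sigma_j=G_j\setminus\Sigma_j$, the difference $h(G_j)-h(G_{j-1})$ splits into two terms of the type in eq. (12). By the Schwarz inequality, each has a mean absolute value of at most $e^{CR}\sqrt{d_\beta}$. Summation over $j$ proves eq. (13).

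We can now prove the upper bound in eq. (1). As in ref. 15, we work on the scale $R=C_1\ln N$, with a large constant $C_1$. Let $0\le h\le1$ and $\beta\le\beta_*=3N/(2\lambda)$, so that $L\beta\le N$. If $\min(L,\beta)\ge R/\epsilon$, then eq. (8) holds, and for each cell we write

$$
\mathrm{Cov}_\beta(h,n_\Delta)=\langle[h(G)-h(G')]\,n_\Delta(G)\rangle_\beta+\mathrm{Cov}_\beta\big(h,\langle n_\Delta|G\text{ outside }B\rangle_\beta\big).
$$

The first term is at most $C\langle|h(G)-h(G')|\rangle_\beta^{1/2}$ in absolute value, and eq. (11) bounds the second. If $\min(L,\beta)<R/\epsilon$, we take $B$ to be the whole torus, replace $n_\Delta$ by $n$, and have only the first term. In both cases, eq. (13) gives

$$
\left|\frac{d\langle h\rangle_\beta}{d\ln\beta}\right|=|\mathrm{Cov}_\beta(h,n)|\le N^Cd_\beta^{1/4}+\frac1N. \tag{14}
$$

Take the minimizers of eq. (4), and set them to one outside the support of the ensemble. The histogram $P_\beta$ is a mixture of Poisson distributions with means $\beta E$, where $E$ runs over the eigenvalues of $-\mathcal H$. Chernoff bounds give $P_\beta(n>2N)\le e^{-0.07N}$ and $P_{\beta_*}(n<N)\le3^Le^{-0.09N}$. Therefore

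$$
d_\beta\le\frac1{T\min_{n\le2N}P_v(n)}+e^{-0.07N}.
$$

Moreover, $\langle h\rangle_\beta\le\langle n\rangle_\beta\le0.1$ at $\beta=1/(30L)$, whereas $\langle h\rangle_{\beta_*}\ge0.9$. These two values of $\ln\beta$ differ by at most $\ln(30N)$. Integrating eq. (14) between them shows that $d_\beta\ge N^{-C}$ for some $\beta$, which proves the upper bound.

The same inequality gives equilibration for the ensemble $P_v=\beta_*^{-1}\int_0^{\beta_*}P_\beta\,d\beta$. Let $h(G)$ be the probability of an arbitrary event $t$ sweeps after a start from $G$. Its Dirichlet form $\beta_*^{-1}\int d_\beta\,d\beta$ is at most $1/t$. Integrating eq. (14) from $\beta=1/(NL)$ shows that every $\langle h\rangle_\beta$ is within $O(\ln N/N)$ of $h(\emptyset)$ once $t\ge N^C$. Thus the chain started from $\emptyset$ is then within this total variation distance of equilibrium.

For the lower bounds, we need test functions that make $d_n$ small at every $n$, since eq. (4) then covers all ensembles. We return to the unit time circle, and first estimate the number of kinks. Let $H_d$ and $H_o$ be the diagonal and off-diagonal parts of $-\mathcal H$, and let $Y_n=n!\,\Omega(n)=\mathrm{Tr}(-\mathcal H)^n$. Then $\langle x^ky^{n-k}\rangle_n=\mathrm{Tr}(xH_o+yH_d)^n/Y_n$. From $-\mathcal H/3\le H_d\le L\le3\lambda/5$, the nonnegative matrices $e^{-2}H_o+H_d$ and $H_o+e^{-1}H_d$ have spectral radii at most $0.655\lambda$ and $0.790\lambda$. Using $Y_n\ge\lambda^n$ and the dimension $3^L$, we obtain for $n\ge10L$

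$$
\mathrm{Prob}(k<n/10\,|\,n)\le e^{-n/10},\qquad \mathrm{Prob}(k>9n/10\,|\,n)\le e^{-n/40}. \tag{15}
$$

The probability density of $S$ at fixed $n\ge k$ is

$$
p_n(S)=\frac{n!}{(n-k)!}\,\frac{A^{n-k}}{Y_n},
$$

where $A$ is the total time, summed over bonds, during which neighboring colors agree. Since $-\mathcal H\ge0$, the sequence $Y_n$ is log-convex. Hence, for $m-j\ge k$,

$$
p_{m-j}\,p_{m+j}\le p_m^2\prod_{i<k}\left[1-\frac{j^2}{(m-i)^2}\right]\le p_m^2\,e^{-kj^2/m^2},
$$

and the left-hand side vanishes otherwise. In particular, $p_n(S)$ is unimodal in $n$. Let $\hat n(S)\le\infty$ be the position of its maximum. If $n'$ lies between $n$ and $\hat n$, then $p_{n'}\ge p_n$. For $\{n,n'\}=\{m-j,m+j\}$ with $m\ge10L$, eq. (15) bounds the probability of this event at fixed $n$ by

$$
\int\!\sqrt{p_np_{n'}}\;dS\le2e^{-j^2/20m}.
$$

Now fix $20L\le N_-<N_+$, and let $[n]$ be the point of $[N_-,N_+]$ closest to $n$. We choose $n'$ at distance $2j$ or $2j+1$ from $[n]$, with the parity of $n$. The midpoint is at least $N_-/2$, and exceeds $N_+$ by at most the half-distance. Thus, for every $n$,

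$$
\mathrm{Prob}\big(\,|[\hat n]-[n]|>2j\;\big|\;n\big)\le4e^{-j^2/40N_+}. \tag{16}
$$

With $N_-=\lceil N/2\rceil$ and $N_+=N$, the functions $h=([n]-N_-)/(N_+-N_-)$ and $g=([\hat n]-N_-)/(N_+-N_-)$ have $d_n\le C/N$. This proves the lower bound in eq. (1).

Equation (3) needs a test function that detects the domain walls between the two patterns. We set $N_-=\lceil\epsilon L\ln L\rceil$ and $N_+=\lceil L\ln^3L\rceil$. For any $0\le h\le1$ that equals zero for $n\le N_-$ and one for $n\ge N_+$, we claim that

$$
\frac1T\le C\gamma\ln^4L+L^{-10},\qquad \gamma=\max_n\Big\langle\sum_{x\in G}[h(G)-h(G\setminus x)]^2\Big\rangle_n . \tag{17}
$$

Let $\bar h_j(S)$ be the mean of $h$ given $S$ and $n=j$, and take $g=\bar h_{\hat n}$. Given $S$ and $n$, the vertices that are not kinks are independent. The Efron-Stein inequality thus gives $\langle(h-\bar h_n)^2\rangle_n\le\gamma$. Deleting one of them at random couples $n=j$ to $n=j-1$, so eq. (15) gives

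$$
\langle(\bar h_j-\bar h_{j-1})^2\rangle_j\le10\gamma/j+e^{-j/40}\qquad(N_-<j\le N_+).
$$

For $j$ between $n$ and $\hat n$ we have $p_n\le p_j$. The same bound therefore holds for the average at $n$, restricted to such $S$. By eq. (16), only $O(\sqrt{N_+}\ln L)$ values of $j$ contribute to $\bar h_n-\bar h_{\hat n}$, apart from a superpolynomially small probability. The Schwarz inequality and $N_+/N_-\le C\ln^2L$ give eq. (17).

To construct $h$, consider the window of bonds $i,\dots,i+W$ over the whole time circle, with $W=\lceil\ln^4L\rceil$. Let $\xi_i$ be the indicator that a primal path crosses this window in space, minus the indicator that a dual path does. The average $X=L^{-1}\sum_i\xi_i$ changes sign under a translation by one site, so its mean is zero. We define

$$
f=\max(0,\,2|X|-1),\qquad h=\chi_-(n)\,[\,f+(1-f)\chi_+(n)\,],
$$

where $\chi_-$ rises linearly from zero to one on $[N_-,2N_-]$, and $\chi_+$ does so on $[N_+/2,N_+]$. A vertex is *pivotal* if its deletion changes some $\xi_i$. The average in $\gamma$ vanishes unless $N_-<n\le N_+$, and there it is at most

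$$
\frac{CW^2}{L^2}\langle n_{\rm piv}\rangle_n+\frac C{N_-}\Big[\mathbf 1_{n\le2N_-}\mathrm{Prob}(f\ne0|n)+\mathbf 1_{n\ge N_+/2}\mathrm{Prob}(f\ne1|n)\Big], \tag{18}
$$

where $n_{\rm piv}$ is the number of pivotal vertices.

We estimate these three terms in the canonical ensemble with $\langle n\rangle_\beta=n$, for which $n/(3L)\le\beta\le3n/L$. Conditioning on $n$ multiplies a probability by at most $1/P_\beta(n)$. The Poisson means $\beta E$ have average $n$ and variance at most $\sigma^2$. Chebyshev's inequality and Stirling's formula then give

$$
P_\beta(n)\ge c\,n^{-1/2}e^{-4\sigma^2/n}\qquad(\sigma^2\le n^2/8). \tag{19}
$$

Equation (11), with $R=\min(\epsilon\beta,C_1\ln L)$, bounds the covariances of distant cells and gives $\sigma^2\le CnR^2+Cn^2e^{-cR}$. Hence $\sigma^2/n\le L^{1-a_1}$ throughout the range for some $a_1>0$, and $\sigma^2/n\le C\ln^2L$ for $n\ge N_+/2$.

For the first term of eq. (18), take $R=\epsilon\beta\ge c\ln L$. A pivotal vertex must lie on a loop of diameter at least $R$. Otherwise, the clusters of one type at that vertex would all be small, both before and after its deletion. Small clusters can neither cross a window nor wind around the time circle, and only a winding path can block a crossing of the other type. Every pivotal vertex is therefore within distance $O(R)$ of a crossed box from a fixed grid. This grid splits into $O(1)$ families to which eq. (9) applies.

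Let $t=\lceil L^{1-a_2}\rceil$, with $0<a_2<a_1$ small enough. A family has at least $t$ crossed boxes with probability at most $\binom Lte^{-cRt}\le e^{-t}$. By Poisson domination and a union bound, no set of $CtR$ bonds carries more than $t\ln^{10}L$ vertices, except with probability $e^{-t}$. Since $a_2<a_1$, eq. (19) keeps both exceptions negligible at fixed $n$. Thus $\langle n_{\rm piv}\rangle_n\le Ct\ln^{10}L$.

For $n\ge N_+/2$, the event $f\ne1$ requires a loop of diameter at least $R$, because otherwise the exterior crosses every window and the other type crosses none. By eq. (10), its canonical probability is at most $e^{-c\ln^3L}$. Here eq. (19) gives $P_\beta(n)\ge e^{-C\ln^2L}$, so this term is superpolynomially small.

For $n\le2N_-$, we have $\beta\le7\epsilon\ln L$, and we use a disagreement coupling [24]. Each bond is empty with conditional probability at least $e^{-3\beta}$, and the arc between two empty bonds is independent of the rest. Reveal the bonds one at a time. Two conditional laws that differ in the last revealed bond can be sampled independently from both ends of the unrevealed arc, until a common empty bond appears at each end, and identically in between. This takes at most $2e^{6\beta}$ bonds on average.

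Hence the martingale increments of $LX$ are at most $C(W+e^{6\beta})$, and those of $n$ have variances at most $C\beta^2e^{12\beta}$. For small $\epsilon$, Azuma's inequality gives $\mathrm{Prob}(f\ne0)\le2e^{-\sqrt L}$, while $\sigma^2/n\le L^{1/4}$. By eq. (19), this term is also superpolynomially small. We conclude that $\gamma\le L^{-1-a_2}(\ln L)^C$, and eq. (17) proves eq. (3).

In summary, we bounded the first-passage times of continuous-imaginary-time EEQMC simulations without assuming that the vertex number diffuses. For any sign-free model, the ensemble $P_v^*$ has the guarantee (5), and the diffusivity of ref. 5 is the single-exponential limit of eq. (6). For the BQ chain, the extended ensemble replaces the exponential trapping time of the canonical algorithm by a polynomial round-trip time, uniformly in length and temperature. This time is at least linear in $N$ for every ensemble, and in the ground-state limit it exceeds the linear law by a power. The latter result is compatible with the simulations of ref. 5, which were performed at fixed $N/L$. We have not determined the exponents $a$ and $C$, which depend on the decay rate in eq. (7), and we have not shown that eq. (5) is attained or that $P_v^*$ is exactly optimal.

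**References**

1. H. G. Evertz, G. Lana and M. Marcu: Phys. Rev. Lett. **70** (1993) 875.
2. N. Kawashima and K. Harada: J. Phys. Soc. Jpn. **73** (2004) 1379.
3. M. Troyer, S. Wessel and F. Alet: Phys. Rev. Lett. **90** (2003) 120201.
4. S. Wessel, N. Stoop, E. Gull, S. Trebst and M. Troyer: J. Stat. Mech. (2007) P12005.
5. K. Harada and Y. Kuge: arXiv:0710.3973.
6. S. Trebst, D. A. Huse and M. Troyer: Phys. Rev. E **70** (2004) 046701.
7. W. Nadler and U. H. E. Hansmann: Phys. Rev. E **75** (2007) 026109.
8. D. A. Sivak and G. E. Crooks: Phys. Rev. Lett. **108** (2012) 190602.
9. V. Lindahl, J. Lidmar and B. Hess: Phys. Rev. E **98** (2018) 023312.
10. W. Guo, M. Tao and Y. Chen: arXiv:2407.16936.
11. Y. He, T. Jiang, Z. Lei, S. Wang and C. Zhang: arXiv:2605.05877.
12. P. Dayal *et al.*: Phys. Rev. Lett. **92** (2004) 097201.
13. E. Crosson and A. W. Harrow: Quantum **5** (2021) 395.
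14. R. Gheissari and E. Lubetzky: Commun. Pure Appl. Math. **71** (2018) 994.
15. R. Gheissari and A. Sinclair: arXiv:2207.11195.
16. A. Bovier and F. den Hollander: *Metastability: A Potential-Theoretic Approach* (Springer, 2015) Chap. 7.
17. X.-J. Li and A. D. Sokal: Phys. Rev. Lett. **63** (1989) 827.
18. M. Aizenman and B. Nachtergaele: Commun. Math. Phys. **164** (1994) 17.
19. M. Aizenman, H. Duminil-Copin and S. Warzel: Ann. Henri Poincaré **21** (2020) 2737.
20. H. Duminil-Copin, J.-H. Li and I. Manolescu: Electron. J. Probab. **23** (2018) No. 96; arXiv:1711.02338, §1.3.
21. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon: Commun. Math. Phys. **62** (1978) 1.
22. M. Ullrich: SIAM J. Discrete Math. **28** (2014) 37.
23. M. Jerrum and A. Sinclair: SIAM J. Comput. **18** (1989) 1149.
24. J. van den Berg and C. Maes: Ann. Probab. **22** (1994) 749.
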